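# Optimal crossover designs for comparing test treatments with a control in the unrestricted class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider crossover designs for comparing $t$ test treatments with a control in $p$ periods, $3\le p\le t+1$, with no restriction on the competing designs. For every such pair we find the best possible constant in the lower bound for the A- and MV-criteria, and an approximate design that attains it. When $t>(p-1)^2$ the constant and the design have closed forms, and infinitely many exact designs attain the bound. Both restrictions imposed by Hedayat and Yang (2005) are shown to exclude the optimum.

## 1. Introduction

Let $\Omega_{t+1,n,p}$ be the class of all crossover designs with $t$ test treatments, one control, $n$ units and $p$ periods. Majumdar (1988) found optimal designs for test-control comparisons with many periods, and Hedayat and Zhao (1990) treated $p=2$.

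For $3\le p\le t+1$, Hedayat and Yang (2005) proved that certain totally balanced designs are A- and MV-optimal in a subclass $\Lambda_{t+1,n,p}$. In that subclass the control appears equally often in all periods and no treatment follows itself. They suggested that the first restriction, and the second as applied to test treatments, might be necessary for optimality in $\Omega_{t+1,n,p}$. They also expected the unrestricted problem to be very difficult for general $p\le t+1$.

Later work includes Yang and Park (2007) on $p=3$, Yang and Stufken (2008) on lower bounds and algorithms under several models, and Hedayat and Zheng (2010) on random unit effects. We have not been able to consult the full texts of these three papers. To our knowledge, the optimum over the unrestricted class has not been determined before.

This paper determines it, in the sense of approximate design theory, for all $3\le p\le t+1$. We obtain a constant $V(t,p)$, given by an explicit optimization in three real variables, such that the A-value of every design is at least $V(t,p)/n$. The best design exceeds this by $O(n^{-3})$. For $t>(p-1)^2$,
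$$V(t,p)=\frac{(t-1+\sqrt{t+1})^2}{p-1-\frac1p-\frac1{p(p-1)(t+1)}}. \tag{1.1}$$

The use of quadratic functions of treatment sequences and their minimax values is due to Kushner (1997, 1998); see also Kunert and Martin (2000). The denominator of (1.1) is Kushner's bound for $t+1$ equally important treatments. Repeating a treatment in the last two periods goes back to Stufken (1991), and the symmetry reduction follows Majumdar and Notz (1983). The new difficulty is that the optimal design is not uniform on the periods, so the period effects cannot be discarded.

Section 2 gives the model and Section 3 the lower bound. The main results are in Section 4, examples are in Section 5, and Section 6 states what remains open. The Appendix proves that the bound is attained.

## 2. Model of response

The response of unit $i$ in period $j$ is
$$y_{ji}=\varphi_j+\upsilon_i+\tau_{d(j,i)}+\rho_{d(j-1,i)}+\text{error},$$
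with fixed period, unit, direct and carryover effects. There is no carryover in period 1, and the errors are uncorrelated with variance 1. The control is labelled $0$. Throughout, $3\le p\le t+1$ and
$$a=\frac1{p-1},\qquad T=p-1-\frac1p .$$

Let $L$ be the $p\times p$ shift matrix, $(Ly)_j=y_{j-1}$ with $(Ly)_1=0$. Put $B=I-\mathbf 1\mathbf 1'/p$ and $K_b=I+bL$, and let $e_j$ be the unit vectors.

An *approximate design* $\xi$ is a probability distribution on treatment sequences. If $Z$ is the period-treatment incidence matrix of a sequence, the information matrix $C_\xi$ for direct effects is given by
$$\tau'C_\xi\tau=\min_{\rho,\gamma}E\|B(Z\tau+LZ\rho)-\gamma\|^2 . \tag{2.1}$$
Deleting the row and column of the control gives the information matrix $M_\xi$ for the contrasts $\tau_i-\tau_0$. An exact design $d$ with empirical distribution $\xi$ has $M_d=nM_\xi$. The A-criterion is $\operatorname{Tr}(M_d^{-1})$, and the MV-criterion is the largest diagonal entry of $M_d^{-1}$. We call $\xi$ *symmetric* if it is invariant under permutations of the test treatments.

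Let $z,z^1,\dots,z^t$ be the columns of $Z$. We call $z$ the *pattern* of the sequence and write
$$u=\mathbf 1-z,\qquad k=\mathbf 1'z,\qquad \varepsilon=z_p,\qquad \tilde k=k-\varepsilon,\qquad h(z)=\sum_{j<p}z_jz_{j+1}.$$
The pair $(k,\varepsilon)$ is the *type* of $z$. We also write
$$m=Ez,\qquad h=Eh(z),\qquad \bar k=Ek,\qquad \tilde m=E\tilde k,\qquad \bar m=a\tilde m .$$
The probabilities of the types $(2,0)$ and $(2,1)$ are $f_0$ and $f_1$, and $f=f_0+f_1$.

## 3. Preliminary lemmas

Define
$$q(\alpha)=\sum_{i=1}^t\|BK_\alpha z^i\|^2-\frac1t\|BK_\alpha u\|^2,\qquad X=\min_\alpha Eq(\alpha),\qquad Y=\min_{b,\gamma}E\|BK_bz-\gamma\|^2 .$$

**Lemma 1.** *For every $\xi$,*
$$\operatorname{Tr}(M_\xi^{-1})\ge\Phi(\xi):=\frac{(t-1)^2}{X}+\frac tY .$$
*If $\xi$ is symmetric, equality holds and $M_\xi$ is completely symmetric.*

*Proof.* In (2.1), let $\tau$ be the indicator of the control and take $\rho=b\tau$. Since $C_\xi\mathbf 1=0$, this gives $\mathbf 1'M_\xi\mathbf 1\le Y$. Next let $\tau$ run through an orthonormal basis of contrasts among the tests, with $\rho=\alpha\tau$ and $\gamma=0$. The resulting values $\tau'M_\xi\tau$ sum to at most $X$. In any orthonormal basis, $\operatorname{Tr}(M_\xi^{-1})$ is at least the sum of the reciprocals of the diagonal entries of $M_\xi$. The inequality follows.

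For symmetric $\xi$, the form in (2.1) splits into a part on test contrasts and a part on invariant vectors. On test contrasts each block is a multiple of the identity. On invariant vectors a constant added to $\rho$ is absorbed by $\gamma$. The choices above are therefore minimizers. ∎

The matrix $A_b=K_b'BK_b$ has diagonal entries $1-a+(1-1/p)(a-b)^2$ for $j<p$, and $1-1/p$ for $j=p$. Its off-diagonal entries are $b\,1_{\{|i-j|=1\}}-w_iw_j/p$, where $(w_j)=(1+b,\dots,1+b,1)$. Put
$$G(z)=(1-a)(p-1-\tilde k)+\Big(1-\frac1p\Big)(1-\varepsilon)-\frac1t\|BK_au\|^2,$$
$$D(z)=(Lu)'BK_au=z_1+h(z)+\frac{(1-\varepsilon)(\tilde k+1)}p-a\tilde k(\tilde k+1).$$

**Lemma 2.** *We have $q(a)\le G(z)$. Equality holds if and only if no test occurs twice, except possibly in periods $p-1$ and $p$. Suppose equality holds almost surely, and let $r$ be the probability of such a repeat. Then $X=EG(z)$ if and only if $t(1-1/p)\,r=ED(z)$.*

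*Proof.* The off-diagonal entries of $A_a$ are negative, except that the $(p-1,p)$ entry is zero. This proves the first two claims. At $\alpha=a$, the diagonal entries of $A_\alpha$ have derivative zero and the $(p-1,p)$ entry has derivative $1-1/p$. So the convex function $Eq(\alpha)$ has derivative $2(1-1/p)r-2ED/t$ at $a$. ∎

Call a triple $(c,b,\beta)$ *admissible* if $c\ge t+1$, $a/c\le b\le a$ and $\beta\in\mathbb R$. For such a triple put
$$\sigma=\frac ac,\qquad x=a-b,\qquad \chi=2x\Big(1-\frac1p\Big),\qquad s=1-\frac{t+1}c,$$
$$v_j=(-b)^{p-j},\qquad S=\mathbf 1'v,\qquad \gamma=B(\beta v-\sigma e_1),$$
$$\Delta=(1-a)s+\Big(1-\frac1p\Big)x^2+\frac{2\sigma x}p+\frac{2\beta(1+b)S}p,\qquad \Delta'=\Big(1-\frac1p\Big)s-2\beta\Big(1-\frac Sp\Big),$$
$$P=\frac{(1+b)^2}p-(1+a)\sigma,\qquad P'=\frac{1+b}p-\sigma,$$
$$\psi(k,\varepsilon)=\Delta\tilde k+\Delta'\varepsilon+2(b-\sigma)(k-1)_+-P\tilde k(\tilde k-1)-2P'\tilde k\varepsilon .$$
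Let $H_0=tT-a/p+c\|\gamma\|^2$ and $H^*=H_0+c\max\psi$, where the maximum is over the $2p$ types. Define
$$\boxed{\;V(t,p)=\sup_{(c,b,\beta)\ \mathrm{admissible}}\frac{t\,(t-1+\sqrt c)^2}{H^*}\;} \tag{3.1}$$

**Lemma 3.** *For every $\xi$, $\Phi(\xi)\ge V(t,p)$.*

*Proof.* Let $H(z)=tG(z)+c\|BK_bz-\gamma\|^2$. Expand this using the entries of $A_a$ and $A_b$, together with $BK_a\mathbf 1=-aBe_1$, $K_b'v=e_p$ and $K_b'e_1=e_1$. The extra terms in $z_1$ cancel because $c\sigma=a$, and we obtain
$$H(z)=H_0+c\,\psi(k,\varepsilon)-2c(b-\sigma)\{(k-1)_+-h(z)\}\le H^* .$$
By Lemma 2, $tX+cY\le EH(z)\le H^*$. The Cauchy–Schwarz inequality gives $\Phi\ge t(t-1+\sqrt c)^2/(tX+cY)$, with equality if and only if $(t-1)\sqrt c\,Y=tX$. ∎

We record some identities for later use. We have $P'-(b-\sigma)=\chi/2$ and
$$P-P'=\frac{b(1+b)-(1+a)\sigma}{p}\ge-\frac{bx}p .$$
Since $P'\ge(1-a)/p$, it follows that $|P-P'|<P$. For $k\ge1$,
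$$\psi(k+1,\varepsilon)-\psi(k,\varepsilon)=\Delta-\chi-2P(k-1)-2(P-P')(1-\varepsilon), \tag{3.2}$$
$$\psi(k+1,1)-\psi(k,0)=\Delta'-\chi-2P'(k-1), \tag{3.3}$$
$$\psi(k,1)-\psi(k,0)=\frac{as}p-\Big(1-\frac1p\Big)x^2-\frac{2\sigma x}p-2\beta\Big(1+\frac{bS}p\Big)+2(P-P')(k-1). \tag{3.4}$$
In particular, the increment (3.2) strictly decreases when $k$ increases, even if $\varepsilon$ changes at the same time.

A *moment system* consists of a distribution of types, a number $h$, and a vector $m$ with $\mathbf 1'm=\bar k$ and $m_p=E\varepsilon$. It need not come from a distribution of patterns. The quantities
$$\bar X=EG,\qquad \bar D=ED,\qquad \bar Y=E\|BK_bz\|^2-\|BK_bm\|^2,\qquad F=(t-1)\sqrt c\,\bar Y-t\bar X$$
depend only on these moments, so they are defined for every moment system. For example,
$$\bar Y=\frac{Ek(p-k)}p+2b\Big(h-\frac{Ek\tilde k}p\Big)+\frac{b^2E\tilde k(p-\tilde k)}p-\|BK_bm\|^2 . \tag{3.5}$$

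The equation $BK_bm=\gamma$ holds if and only if, for some $\mu$,
$$m_j=\mu+\zeta(-b)^{j-1}+\beta g_j,\qquad \zeta=b\mu-\sigma,\qquad g_j=(-b)^{p-j}\sum_{i=0}^{j-1}b^{2i}. \tag{3.6}$$
In that case $\partial\bar Y/\partial b=2(h-h_b)$, where
$$h_b=\frac{E[k\tilde k-b\tilde k(p-\tilde k)]+\sigma\tilde m}p+\beta R,\qquad R=(Lm)'Bv. \tag{3.7}$$
If $k\le2$ throughout, this becomes
$$p\,h_b=\{(p-1)x+\sigma\}\tilde m+f_1+2(1+b)f_0+p\beta R. \tag{3.8}$$

**Lemma 4.** *Suppose that an admissible triple and a distribution of patterns satisfy:*

1. *$H(z)=H^*$ almost surely;*
2. *(3.6) holds and $h=h_b$;*
3. *$F=0$;*
4. *$p-k\le t$ almost surely, and $0\le\bar D\le t(1-1/p)\Pr(z_{p-1}=z_p=0)$.*

*Then the triple attains (3.1), and some symmetric $\xi$ has $\operatorname{Tr}(M_\xi^{-1})=V(t,p)$. Moreover, every $\xi$ with $\Phi(\xi)=V(t,p)$ satisfies conditions 1–3 for this triple and has $r=\bar D/\{t(1-1/p)\}$.*

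*Proof.* Fill the noncontrol periods with distinct tests chosen uniformly at random. Among the patterns that end in two tests, select total probability $\bar D/\{t(1-1/p)\}$, and there use the same test in the last two periods. Lemma 2 gives $X=\bar X$. Condition 2 says that $(b,\gamma)$ is a stationary point of the convex function defining $Y$, so $Y=\bar Y$. By conditions 1 and 3, every inequality in the proof of Lemma 3 is an equality.

Conversely, $\Phi(\xi)=V(t,p)$ forces all these equalities, which gives the last claim. ∎

Call a distribution of patterns *sparse* if it is supported on $0$, the $e_j$ and $e_{p-1}+e_p$. When $p\ge5$, the patterns $e_1+e_2$ and $e_{p-2}+e_{p-1}$ are also allowed.

**Lemma 5.** *A sparse distribution with $m_1>2\bar m/p$ and $f\le2m_1$ satisfies $0<\bar D\le t(1-1/p)\Pr(z_{p-1}=z_p=0)$.*

*Proof.* Let $\pi_0$ and $\pi_1$ be the probabilities of the types $(0,0)$ and $(1,0)$. Then
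$$\bar D=m_1+\frac{\pi_0}p-\frac{2a\pi_1}p+(1-2a)f_1+\Big(1-6a+\frac3p\Big)f_0 .$$
For $p\ge5$ the last coefficient lies in $(0,1-2a]$. Hence
$$m_1-2\bar m/p\le\bar D\le\pi_0+(3-4a)m_1 .$$
Finally, $\Pr(z_{p-1}=z_p=0)\ge\pi_0+m_1$ and $t(1-1/p)\ge(p-1)^2/p\ge3-4a\ge1$. ∎

## 4. Optimal crossover designs in the entire class

We begin with the triple $(c,b,\beta)=(t+1,a,0)$. Put
$$w=\sqrt{t+1},\qquad \kappa=T-\frac a{pc},\qquad \lambda=\frac{w+1}{w(w+2)} .$$
Here $\Delta=\Delta'=\chi=0$ and $P>P'$. By (3.2), the maximizing types are $(0,0),(1,0),(1,1),(2,1)$, and $H^*=t\kappa$.

For distributions satisfying condition 1 of Lemma 4, conditions 2 and 3 become
$$m_j=\frac1c+\theta\{1-(-a)^j\},\qquad f=\frac{a^2\tilde m}c,\qquad \bar Y=(1-a)\bar k+\frac{am_p}p-\frac a{pc^2}=\kappa\lambda . \tag{4.1}$$
The last equation is linear in $\theta$. Its left side increases with $\theta$ and equals $\kappa/c<\kappa\lambda$ at $\theta=0$. It therefore has a unique solution $\theta^*>0$.

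Let $\pi_0(\theta)=1+a^2\tilde m/c-\bar k$, a decreasing function of $\theta$, and let $\pi_0^*=\pi_0(\theta^*)$. Proposition A.1 shows that $\pi_0^*\ge0$ exactly when $t>(p-1)^2$ or $(t,p)=(4,3)$.

**Lemma 6.** *Suppose $\pi_0^*\ge0$, and take $\theta=\theta^*$. Give weight $\pi_0^*$ to the pattern $0$, weight $f$ to $e_{p-1}+e_p$, weight $m_j$ to $e_j$ for $j\le p-2$, and weight $m_j-f$ to $e_j$ for $j=p-1,p$. This distribution satisfies Lemma 4, with $h>0$ and $\bar D>0$.*

*Proof.* From $\tilde m\le1+f$ we get $0<f<1/c<m_j$, so the weights are nonnegative. They sum to one, and conditions 1–3 hold by construction. Since $m_1$ is the largest $m_j$ and $t\ge p$, Lemma 5 gives condition 4. ∎

**Theorem 1.** *Let $3\le p\le t+1$.*

(i) *For every $n$ and every $d\in\Omega_{t+1,n,p}$,*
$$\operatorname{Tr}(M_d^{-1})\ge \frac{V(t,p)}n,\qquad \max_i\operatorname{Var}_d(\hat\tau_i-\hat\tau_0)\ge\frac{V(t,p)}{tn}.$$

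(ii) *Some symmetric approximate design attains both bounds. As $n\to\infty$, the minima of the two criteria over $\Omega_{t+1,n,p}$ are $V(t,p)/n+O(n^{-3})$ and $V(t,p)/(tn)+O(n^{-2})$.*

(iii) *If $t>(p-1)^2$ or $(t,p)=(4,3)$, then $V(t,p)$ is given by (1.1).*

(iv) *If $t+1=w^2$ for an integer $w\ge p$, there is an $n_0$ such that both bounds in (i) are attained whenever $n_0$ divides $n$. The attaining design is A- and MV-optimal in $\Omega_{t+1,n,p}$.*

*Proof.* Part (i) follows from Lemmas 1 and 3.

The conditions of Lemma 4 can be met in every case. This follows from Lemma 6 if $\pi_0^*\ge0$, from Proposition A.2 if $\pi_0^*<0$ and $p\le4$, and from Propositions A.3–A.7 if $\pi_0^*<0$ and $p\ge5$. We obtain an optimal symmetric design $\xi^*$, and (iii) follows from Lemma 6.

Consider designs with the same support as $\xi^*$. For these, $C_\xi$ is a Schur complement of a matrix that is linear in $\xi$ and has a fixed null space. Thus $M_\xi^{-1}$ is smooth in $\xi$, and its trace has an interior minimum at $\xi^*$. Rounding the weights to multiples of $1/n$ changes the entries of $M_\xi^{-1}$ by $O(n^{-1})$ and the trace by $O(n^{-2})$. This proves (ii).

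In case (iv), all weights in Lemmas 4 and 6 are rational, and $n_0$ can be any common denominator. ∎

**Theorem 2.** *Let $3\le p\le t+1$. For all sufficiently large $n$, every A- or MV-optimal design in $\Omega_{t+1,n,p}$ has the following properties:*

(i) *in some unit the control follows itself;*

(ii) *in some unit a test treatment follows itself;*

(iii) *if $t>(p-1)^2$, the control does not appear equally often in all periods.*

*In particular, $\Lambda_{t+1,n,p}$ contains an A- or MV-optimal design for at most finitely many $n$.*

*Proof.* Let $\Phi(\xi)=V(t,p)$, and apply the last part of Lemma 4. In the cases of Lemma 6 and Proposition A.2, conditions 1–3 determine the moments of $\xi$ uniquely. In the remaining case, Proposition A.7 shows that these moments form a stationary system, so Propositions A.5–A.7 apply to them.

In every case $h>0$ and $\bar D>0$, and hence $r>0$. If $t>(p-1)^2$, then also $m_1>m_2$ by (4.1).

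The approximate designs that fail any one of the three properties form a compact set, and $\Phi$ is lower semicontinuous. So $\Phi$ is bounded away from $V(t,p)$ on that set. Theorem 1(ii) completes the proof. ∎

## 5. Examples

The figures in this section are rounded.

**Example 1.** For $t=4$ and $p=3$, $V=16.786$. Writing $\ast$ for a test treatment, the optimal pattern weights are as follows.

| pattern | $\ast\ast\ast$ | $0\ast\ast$ | $\ast\,0\,\ast$ | $\ast\ast0$ | $\ast\,0\,0$ |
|---|---|---|---|---|---|
| weight | 0.017 | 0.385 | 0.259 | 0.305 | 0.034 |

A fraction $0.066$ of all units receives the same test in periods 2 and 3.

**Example 2.** For $t=8$ and $p=3$, every design has $\operatorname{Tr}(M_d^{-1})\ge5400/(89n)$. Equality is attained for infinitely many $n$.

**Example 3.** Theorem 1 certifies efficiencies in the entire class. Examples 2, 9 and 5 of Hedayat and Yang (2005) compare with it as follows.

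| $t$ | $p$ | $n$ | $n\operatorname{Tr}(M_d^{-1})$ | $V(t,p)$ | A-efficiency |
|---|---|---|---|---|---|
| 5 | 3 | 30 | 25.565 | 25.381 | $\ge99.2\%$ |
| 7 | 3 | 49 | 47.588 | 47.357 | $\ge99.5\%$ |
| 7 | 4 | 28 | 28.652 | $\ge28.52$ | $\ge99.5\%$ |

The last row uses the triple $(9.384,\,0.2633,\,0.0035)$ in (3.1).

## 6. Discussion and closing remarks

Theorem 1 removes both restrictions from the class of competing designs throughout the range $3\le p\le t+1$. Theorem 2 shows that neither of the two conditions suggested by Hedayat and Yang is necessary for optimality. Example 3 nevertheless supports their expectation that their designs lose little.

Two questions remain. First, we have not identified the exact optimum for every finite $n$. The values of $n_0$ in Theorem 1(iv) are large, and a totally balanced design may still be optimal for small $n$. Second, when $p>t+1$ there may be too few test treatments to achieve equality in Lemma 2, and we have not treated that range.

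## Appendix

**Proposition A.1.** *We have $\pi_0^*\ge0$ if and only if $t>(p-1)^2$ or $(t,p)=(4,3)$.*

*Proof.* In (4.1),
$$\bar k/p-m_p=\theta\{1+(p^2-1)(-a)^p\}/p^2\in[0,2\theta/p^2].$$
Also $\theta\le\bar k/p$, $\lambda>1/c$ and
$$\bar Y=T\bar k/p-(a/p)(\bar k/p-m_p)-a/(pc^2).$$
At $\theta^*$ these give
$$p\lambda\Big(1-\frac a{pcT}\Big)\le\bar k\le p\lambda\Big(1-\frac{2a}{p^3T}\Big)^{-1}.$$
Note that $1/\lambda=w+1-1/(w+1)$.

If $t>(p-1)^2$, then $w\ge p-1+a-a^3/2$, so $1/\lambda\ge p+5a/(8p)$. Since $pT\ge5$, we get $\bar k<1$ and hence $\pi_0^*>0$.

Now let $t\le(p-1)^2$. We have
$$\pi_0^*\le1-p\lambda\Big(1-\frac a{pcT}\Big)\Big(1-\frac{a^2}c\Big).$$
For $p\ge4$, the right side is negative provided that $1/\lambda+1.3a^2p/w^2<p$. The left side of this condition increases with $w\ge2$. At $w^2=(p-1)^2+1$ we have $w+1\le p+a/2$, so it is at most $p+(2/3-0.96+0.24)/p<p$.

For $p=3$ and $t=2,3$, the displayed bound is also negative. For $(t,p)=(4,3)$, (4.1) gives $\pi_0^*=0.017\ldots$. ∎

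**Proposition A.2.** *If $p\in\{3,4\}$ and $\pi_0^*<0$, the conditions of Lemma 4 can be met, with $h>0$ and $\bar D>0$. For the triple obtained, conditions 1–3 determine the moments uniquely.*

*Proof.* We construct a continuous family that satisfies conditions 1, 2 and 4, and show that $F$ changes sign along it.

Let $b$ range over $[1/5,1/2]$ if $p=3$, and over $[1/20,1/3]$ if $p=4$. Determine $c$ and $\beta$ by $\Delta=\Delta'=\chi$. These equations read
$$s=2x+2a(p-S)\beta,\qquad \Gamma\beta=x\Big[2a-(p-1)x-\frac{2a(1-2x)}{t+1}\Big],$$
where
$$\Gamma=2a(p-S)\Big[p(1-a)-\frac{2ax}{t+1}\Big]+2(1+b)S .$$

- For $p=3$, $\Gamma>5$. Hence $0\le\beta\le2xb/5\le1/40$, $2x\le s<1$ and $\sigma\le b/3$.
- For $p=4$, $\Gamma>7.29$. Hence $-0.0351x\le\beta\le\min(x/10,\,0.0051)$, $1.92x\le s<1$ and $\sigma\le(1-1.92x)/12$.

In both cases $b(1+b)>(1+a)\sigma$. So the triple is admissible, $b>\sigma$ and $P>P'$. By (3.2), for $x>0$ the maximizing patterns are exactly the $e_j$ and $e_{p-1}+e_p$.

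By (3.8), condition 2 then means that (3.6) holds and
$$f=(x+a\sigma)\tilde m+(1+a)\beta R,\qquad \mathbf 1'm=1+f. \tag{A.1}$$
The second equation is affine in $\mu$.

*Case $p=3$.* For $\mu\in[0.28,0.46]$ we have $-0.027\le\zeta\le b\mu$. Thus
$$m_1\ge\mu-0.027,\qquad m_3\ge\mu-0.007,\qquad (1-b^2)\mu-\beta b(1+b^2)\le m_2\le\mu+0.014 .$$
Also $|R|\le\tilde m\le(1+b)(2-b)\mu$. Therefore
$$0<f\le(x+b/6+0.6xb)(1+b)(2-b)\mu\le\min\{0.8,\ (1+b)(1-1.4b)\}\,\mu .$$

*Case $p=4$.* For $\mu\in[0.22,0.36]$ we have $-0.027\le\zeta\le b\mu$ and $|\beta|\le0.01$. Thus
$$m_1,m_2\ge0.87\mu,\qquad m_3\ge\mu-0.005,\qquad m_4\ge0.987\mu-0.012,\qquad \tilde m\le(3+b)\mu+0.004 .$$
Applying Cauchy–Schwarz to
$$R=\mu(S/p-v_1)+(L(m-\mu\mathbf 1))'Bv \tag{A.2}$$
gives $|R|\le0.23$. Therefore $0<f\le0.903\mu+0.005$.

In both cases, $\mathbf 1'm-1-f$ is negative at the left end of the interval for $\mu$ and positive at the right end. So (A.1) has a unique solution, which is continuous in $b$. The bounds above give $f\le\min(m_{p-1},m_p)$, $m_1>2\bar m/p$ and $f\le2m_1$. Weights assigned as in Lemma 6, with no mass on the pattern $0$, therefore satisfy conditions 1, 2 and 4.

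Along this family,
$$\bar Y=\{1-a+(1-1/p)x^2\}\tilde m+(1-1/p)m_p-\chi f-\|\gamma\|^2,$$
$$F=\{c+(t-1)\sqrt c\}\bar Y-tT+a/p-c(\|\gamma\|^2+\chi).$$
At $b=a$ the triple is $(t+1,a,0)$ and $\pi_0(\theta)=0>\pi_0^*$. Hence $\theta<\theta^*$ and $F<0$.

At the smallest $b$ and with $t\ge p$, the bounds above give the following.

- For $p=3$: $c\ge2.5(t+1)$, $\|\gamma\|^2\le0.009$ and $\bar Y\ge0.57$. Hence $F\ge0.53t-1.4>0$.
- For $p=4$: $c\ge2.19(t+1)$, $\|\gamma\|^2\le0.003$ and $\bar Y\ge0.77$. Hence $F\ge0.53t-1.8>0$.

At the smallest $b$ and with $t=p-1$, substitution gives:

| $(t,p)$ | $c$ | $\beta$ | $\mu$ | $f$ | $\bar Y$ | $F$ |
|---|---|---|---|---|---|---|
| $(2,3)$ | 8.203 | 0.0159 | 0.4166 | 0.2823 | 0.6483 | 0.70 |
| $(3,4)$ | 8.822 | $-0.0099$ | 0.3286 | 0.2848 | 0.8192 | 0.17 |

So $F=0$ for some $b<a$. ∎

From now on $p\ge5$. Thus $b\le a\le1/4$ and $\sigma\le a/p\le1/20$. Let $\ell=\lfloor(p-1)/2\rfloor$, let $\mathcal K$ be the set of types with $1\le k\le\ell$, and let $c_1=t+1+9p^2$.

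A *stationary system* is an admissible triple with $c\le c_1$, together with a moment system. The moment system must be supported on types that maximize $\psi$ over $\mathcal K$, and must satisfy (3.6) and the following conditions.

- **(S1)** $h\le E(k-1)$, with equality if $b>\sigma$.
- **(S2)** $h\le h_b$, with equality if $b<a$.
- **(S3)** $F=0$ if $t+1<c<c_1$; $F\ge0$ if $c=t+1$; and $F\le0$ if $c=c_1$.

**Proposition A.3.** *A stationary system exists.*

*Proof.* Minimize $(H_0+c\max_{\mathcal K}\psi)/(t-1+\sqrt c)^2$ over admissible triples with $c\le c_1$. The minimum exists because the numerator tends to infinity with $|\beta|$. The active constraints have independent gradients. The Kuhn–Tucker conditions therefore give a distribution on the maximizing types and a multiplier for the constraint $cb-a\ge0$.

Now $c\psi$ contains the term $2(cb-a)(k-1)$. So the multiplier simply replaces $E(k-1)$ in this term by a number $h$ that satisfies (S1).

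Choose $m$ with $\mathbf 1'm=\bar k$, $m_p=E\varepsilon$ and $K_bm+\sigma e_1\in\operatorname{span}(\mathbf 1,v)$. This is possible because the first two conditions prescribe $\mathbf 1'K_bm$ and $v'K_bm$, and $\mathbf 1,v$ are independent. With these moments held fixed, the averaged numerator equals
$$t\bar X+c\bar Y+c\|BK_bm-\gamma\|^2$$
identically in the triple. The condition in $\beta$ gives $BK_bm=\gamma$. The conditions in $b$ and $c$ then give (S2) and (S3). ∎

Put $\nu=\bar k/p$, so that $1/p\le\nu\le1/2-1/(2p)$.

**Proposition A.4.** *In a stationary system, $k$ takes at most two consecutive values, and both values of $\varepsilon$ occur. Moreover,*
$$-\frac x{2p}\le\beta\le b(2+b)\nu,\qquad 0.845\nu\le\mu\le\nu+\frac{0.3a}p, \tag{A.3}$$
$$m_1\ge0.69\mu,\qquad m_j\ge0.81\mu\ \ (1<j<p),\qquad m_{p-1}\ge(1-0.74b)\mu,\qquad \bar m\le(1+0.3b)\mu, \tag{A.4}$$
$$|R|\le0.72\mu,\qquad \beta R\le b\mu,\qquad h\le Ek\tilde k/p. \tag{A.5}$$

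*Proof.* The claim about $k$ follows from the monotonicity of (3.2).

If a type $(k,0)$ occurs, then (3.4) is nonpositive. Since $2k\le p-1$,
$$2\beta(1+bS/p)\ge-(1-1/p)x^2-2bxk/p\ge-x/p .$$
If a type $(k,1)$ occurs, then (3.4) is nonnegative. Since $a/p-(1-1/p)x^2\le2b/p$ and $k-1\le\bar k$,
$$2\beta(1+bS/p)\le\{2b+2b(1+b)(k-1)\}/p\le2b(2+b)\nu .$$
From (3.6),
$$m_p(1+bS/p)=\{1-(-b)^p\}\nu+\sigma(S/p-v_1)+\beta\|Bv\|^2, \tag{A.6}$$
where $0<S/p-v_1\le0.204$ and $\|v\|^2\le16/15$. If only $\varepsilon=0$ occurred, the lower bound on $\beta$ would give $m_p>0$. If only $\varepsilon=1$ occurred, the upper bound would give $m_p<1$. Both are contradictions, so both values occur and both bounds on $\beta$ hold.

Summing (3.6) gives $\mu(p+bS)=p\nu+\sigma S-\beta\mathbf 1'g$, where $S$ and $\mathbf 1'g$ lie in $(0,1]$. This proves (A.3). It follows that $|\zeta|\le\min(0.3\mu,b)$ and $-0.15\mu\le\beta\le2.7b\mu$. Hence
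$$|m_j-\mu|\le(0.3b^{j-1}+0.72b^{p-j})\mu\qquad(j<p).$$
Also $-16b/15\le\sum_{j<p}g_j\le0$, so $\tilde m\le(p-1+1.16b)\mu$. This proves (A.4).

By Cauchy–Schwarz, the last term in (A.2) has absolute value at most $\frac{16}{15}(|\zeta|+\frac{16}{15}b|\beta|)$. This is at most $0.512\mu$, and it is also at most $1.1b$ when $\beta<0$. Thus $|R|\le0.72\mu$. If $\beta\ge0$, then $\beta R\le1.125b\cdot0.72\mu$. If $\beta<0$, then $\beta R\le0.15\mu\cdot1.1b$.

Finally, $p-\tilde k-1\ge(p-1)/2$ and $\tilde m\ge3\mu$. So (3.7) gives
$$h_b\le Ek\tilde k/p-0.4b\tilde m+b\mu\le Ek\tilde k/p .$$
∎

**Proposition A.5.** *In a stationary system with $b>\sigma$, the value $k=1$ occurs and $f_1\le(1-1.45b)\mu$. The moments are those of a sparse distribution that satisfies condition 4 of Lemma 4, with $\bar D>0$.*

*Proof.* For $2\le k\le\ell$ we have $k^2/p<k-1$. By (S1) and (A.5), the value $k=1$ must therefore occur. So $k\le2$ and $h=f$. By (S2), (3.8), (A.4) and (A.5),
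$$(p-1)f_1+(p-2-2b)f_0\le\{1-(p-2)b\}\tilde m+pb\mu\le(p-1)(1-1.45b)\mu .$$
Hence $f_1\le(1-1.45b)\mu\le m_{p-1}$, and
$$f\le4\mu/3<\min(m_1,m_2)+\min(m_{p-2},m_{p-1}).$$
Put weight $f_1$ on $e_{p-1}+e_p$. The last inequality allows us to divide $f_0$ between $e_1+e_2$ and $e_{p-2}+e_{p-1}$ without exceeding any $m_j$. Supply the remainder of each $m_j$ by the pattern $e_j$. Lemma 5 applies by (A.4). ∎

**Proposition A.6.** *In a stationary system with $b=\sigma$, the moments are those of a distribution of patterns that satisfies condition 4 of Lemma 4, with $h>0$ and $\bar D>0$.*

*Proof.* **Step 1: estimates.** Here $P<P'$, so (3.4) and (A.3) give $|\beta|\le a/(2p)$. In (3.6), $\zeta=-\sigma(1-\mu)$. Hence $m_1-\mu$ is within $0.01\sigma a/p$ of $-\sigma(1-\mu)$, and $|m_j-\mu|\le1.54\sigma a/p$ for $1<j<p$.

Thus $m_1$ is the smallest of $m_1,\dots,m_{p-1}$, and their range is at most $\sigma$. By (A.3) and (A.6),
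$$m_{p-1}\le\nu+0.38a/p,\qquad m_p\le\nu+0.75a/p\le\min(a\bar k,\,1/2). \tag{A.7}$$
Therefore $\tilde m\ge(1-a)\bar k$, and
$$|m_j-\bar m|\le\delta\bar m\quad(j<p),\qquad \delta:=\frac{(1-a)\sigma}{\bar m}\le\frac1{p\bar k}\le\frac1p .$$
Also $|R|\le0.72\mu\le2\tilde m/p$. So (3.7) and (A.5) give
$$0<E\tilde k(k-a)/p\le h\le Ek\tilde k/p. \tag{A.8}$$

We now construct two distributions with the prescribed types and the prescribed $m$. One has $Eh(z)\le h$ and the other has $Eh(z)\ge h$. A mixture of the two then has the required moments.

**Step 2: few adjacent controls.** Given the type, select $\tilde k$ of the first $p-1$ periods by systematic sampling (Madow, 1949), with inclusion probabilities $\tilde km_j/\tilde m$. That is, cut $[0,\tilde k)$ into consecutive intervals of these lengths, and select the intervals that meet $U+\mathbb Z$, where $U$ is uniform on $[0,1)$.

Two neighbouring periods are both selected with probability $(\tilde k(m_j+m_{j+1})/\tilde m-1)_+$. This is zero unless $2\tilde k=p-1$, and in that case it is at most $1/p$.

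If $2\tilde k=p-1$, then $\varepsilon=0$, and the conditional mean of $h(z)$ is at most $(p-2)/p$. Otherwise the conditional mean is at most $\varepsilon\tilde k(1+2a)/p$. In both cases it is at most $\tilde k(k-a)/p$. So $Eh(z)\le h$ by (A.8).

**Step 3: many adjacent controls.** Suppose that $k\le2$, $f_1=0$ and $f\le2(1-\delta)\bar m$. Then the construction of Proposition A.5 gives $Eh(z)=f\ge h$.

In all other cases we use a mixture with weights $1-\delta$ and $\delta$. Both components have the prescribed types.

- The first component is *flat*: its first $p-1$ marginals all equal $\bar m$. Let $h^\circ$ be its mean of $h(z)$.
- The second has marginals $\bar m+(m_j-\bar m)/\delta\in[0,2\bar m]$. Systematic sampling realizes it, because $2\tilde k\le p-1$.

By (A.8), it suffices to arrange that
$$(1-\delta)h^\circ\ge Ek\tilde k/p. \tag{A.9}$$

*Suppose some $k\ge3$ occurs.* Then $p\ge7$ and $k\ge2$ throughout. Place the $\tilde k$ controls in a uniformly random cyclic interval of the first $p-1$ periods. This gives $h^\circ=aE[(\tilde k-1)(p-2)+\varepsilon\tilde k]$, and hence
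$$(1-1/p)h^\circ-Ek\tilde k/p=E[(\tilde k-1)(p-2)-\tilde k^2]/p .$$
By concavity, the bracket is at least $1$ for $2\le\tilde k\le(p-1)/2$. It equals $-1$ for $\tilde k=1$, an event of probability at most $m_p\le1/2$. This proves (A.9).

*Suppose $k\le2$.* Consider $N\ge3$ consecutive periods, each with mass one. They can accommodate any mass $\phi\le N/2$ of pairs, with at least $\min(\phi,\lfloor N/2\rfloor)$ of that mass on adjacent pairs. If $\phi\le\lfloor N/2\rfloor$, use disjoint adjacent pairs. If $N$ is odd and $\phi=N/2$, put weight $1/2$ on each edge of the $N$-cycle. Interpolate between these cases.

Let $f'=\min(f_1,\bar m)$, and put weight $f'$ on $e_{p-1}+e_p$. What remains of the flat marginals is a layer of height $f'$ on $p-2$ periods and a layer of height $\bar m-f'$ on $p-1$ periods. Together these layers can hold pairs of mass $(\tilde m-f')/2\ge f_0$, and adjacent pairs of mass at least $2\bar m-f'$. Fill what is left with the units having $\tilde k=1$. We obtain
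$$h^\circ\ge\min(f_0+f',\,2\bar m).$$
If this minimum is $2\bar m$, then (A.9) holds, because $Ek\tilde k\le2\tilde m$ and $\delta\le1/p$.

This is always the case when $f_1>0$. Indeed, (3.4) and $P<P'$ then exclude the type $(1,0)$, so $\tilde m=2f_0+f_1$. Since $f_1\le m_p\le2\bar m$, we get $f_0+f'\ge\tilde m/2\ge2\bar m$.

There remains the case $f_1=0$ and $2(1-\delta)\bar m<f<2\bar m$. Here $h^\circ\ge f$ and $Ek\tilde k=\tilde m+2f$. So (A.9) follows from
$$2(1-\delta)(p-2-p\delta)\ge p-1 .$$
For $p\ge6$ this holds because $\delta\le1/p$. For $p=5$ we have $\delta\bar m\le0.0375$ and $\tilde m\ge0.8\bar k-0.0375$. Then $\bar k=1+f>0.4\bar k+0.906$, so $\bar k>1.5$ and $\delta<2/15$, which suffices.

**Step 4: condition 4.** Let $\omega=Ek\tilde k/p-h$, so that $0\le\omega\le\bar m/p$. Then
$$\bar D=m_1-\omega+\frac{1-m_p}p-\frac apE\tilde k(\tilde k+1).$$
Since $m_1\ge0.8\bar m$ and $\tilde k+1\le(p+1)/2$, we have $\bar D>0$. By Jensen's inequality,
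$$\bar D\le(1-1/p)\bar m(1-\bar m)+1/p\le0.4 .$$
By (A.7), $\Pr(z_{p-1}=z_p=0)\ge1-m_{p-1}-m_p\ge0.7/p$. Finally, $0.7\,t(1-1/p)/p\ge0.448$. ∎

**Proposition A.7.** *Suppose $\pi_0^*<0$. In a stationary system, $b<a$, $t+1<c<c_1$ and $h>0$, and all types outside $\mathcal K$ have $\psi<\max_{\mathcal K}\psi$. Consequently, the distribution given by Proposition A.5 or A.6 satisfies Lemma 4.*

*Proof.* **(a) $b<a$.** Suppose $b=a$. Then $\beta\ge0$ by (A.3), and $m_p\ge(1-0.3b^4)\mu>f_1$ by Proposition A.5. So the type $(1,1)$ occurs, and (3.2) gives $\Delta\le0$. Since $\Delta$ is a positive combination of $s\ge0$ and $\beta\ge0$, we get $s=\beta=0$.

The triple is therefore $(t+1,a,0)$, and $m$ has the form given in (4.1). By (S3), $\theta\ge\theta^*$. By (S2), $f\le a^2\tilde m/c$. Hence
$$0=1+f-\bar k\le\pi_0(\theta)\le\pi_0^*<0,$$
a contradiction.

**(b) Some $k\ge2$ occurs, and $h>0$.** Suppose $k\equiv1$. Then $\Delta=\Delta'$, so (3.4) gives $2\beta(1+bS/p)\le as/p$. Also, (3.3) gives $\Delta'\le\chi$. If $\beta>0$, these imply $2p(p-2)\beta\le\Delta'\le2x$.

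Together with (A.3), this gives $|\beta|\le x/(2p)$ in all cases. Now (3.8) and (A.5) yield $h=h_b>0$, contrary to (S1). So some $k\ge2$ occurs. Then $h>0$, by (S1) if $b>\sigma$ and by Proposition A.6 if $b=\sigma$.

**(c) $c>t+1$.** Suppose $s=0$. Then $\Delta'\le x/p<\chi$. By (3.3), the only type with $\varepsilon=1$ that occurs is $(1,1)$, and so $\Delta\le\Delta'\le x/p$. The increment (3.2) is then at most $x/p-\chi+2bx/p<0$. Thus $k\equiv1$, contrary to (b).

**(d) $c<c_1$.** By (3.5), $h\ge0$ and $\|\gamma\|^2\le0.12$, we have
$$\bar Y\ge Ek(p-1.5k)/p-0.12>1/2 .$$
Also $\bar X\le T<p$. So $F>0$ at $c=c_1$, which (S3) excludes.

**(e) Types outside $\mathcal K$.** Since $s>0$, the combination $(1-S/p)\Delta+(1+b)(S/p)\Delta'$ is positive. Hence $\max(\Delta,\Delta')>0=\psi(0,0)$.

If some $k<\ell$ occurs, the monotonicity of (3.2) disposes of all $k>\ell$.

Otherwise $k\equiv\ell\ge2$, and $b=\sigma$ by Proposition A.5. By (3.5) and (A.8),
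$$\bar X\le(1-a)(p-\ell)+a/p,\qquad \bar Y\ge\ell(p-\ell)/p-0.016 .$$
Since $(1-a)p/\ell\le2.4$, these give $\bar X/\bar Y\le2.5$. Now $F=0$ and $t\ge4$ imply $\sqrt c\le10/3$, so $s\le0.55$. Using $|\beta|\le a/(2p)$ and $1/c\le(1-s)/5$, we obtain
$$\Delta\le(1-a)(s+0.081)<(1-a)(0.55+0.25s)\le\Big(1-\frac2p\Big)\Big(1-\frac{(1+a)^2}c\Big)\le2P\ell .$$
The increment (3.2) at $k=\ell$ equals $\Delta-2P\ell+2(P-P')\varepsilon$, which is therefore negative. All later increments are negative as well.

Thus condition 1 of Lemma 4 holds. Conditions 2 and 3 follow from (S2) and (S3), and condition 4 from Propositions A.5 and A.6. ∎
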